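\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Pay}{\mathit{Pay}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mypara}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}
\title{Controller synthesis for MDPs and\\ full Frequency LTL}
\author{Claude}
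\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Frequency LTL (fLTL) adds to LTL an operator that bounds the long-run fraction of positions at which a subformula holds. Controller synthesis for Markov decision processes and fLTL is known to be decidable for some fragments and Positivity-hard in general. We show that it is undecidable, already for the fixed formula $\G^{\ge1/2}_{\inf}\big((a\U b)\vee(c\U d)\big)$, and that it is $\Sigma^0_2$-complete for the whole logic. Two untils are necessary: the problem is decidable when at most one until occurs directly under the frequency operators. Moreover, the whole logic admits an algorithm as soon as the frequency bounds may be missed by a given, arbitrarily small margin.
\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) describe systems in which some choices are made by a controller and the others by chance. For a specification in linear temporal logic (LTL), one can compute a controller that satisfies it with the highest possible probability~\cite{CY95}. In the presence of random failures, however, the natural requirement is often that something holds most of the time, and LTL cannot say this. \emph{Frequency LTL} (fLTL)~\cite{FK15,FKK15} therefore adds formulae $\G^{\ge p}_{\inf}\varphi$ and $\G^{\ge p}_{\sup}\varphi$. They state that the lower, respectively upper, density of the positions satisfying $\varphi$ is at least~$p$.

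Forejt, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{FKK15} solved controller synthesis in doubly exponential time for the fragment fLTL$_{\setminus\G\mathbf U}$, where no until occurs under $\G$ or under a frequency operator. They left the whole logic open. The obstacle is that an until may stay unresolved for arbitrarily long, so that a single coin toss decides its truth at many positions.

In this paper we settle the question. Call an occurrence of $\mathbf U$ \emph{exposed} if, among the $\F$, $\G$ and frequency operators in whose scope it lies, the innermost one is a frequency operator. We prove that synthesis is decidable with one exposed until and undecidable with two. As an example, consider a server in which a \underline{r}equest \underline{w}aits until it is \underline{g}ranted or \underline{t}imes out, and which needs regular \underline{m}aintenance:
\[
\G\big(r\to\X(w\U(g\vee t))\big)\ \wedge\ \G^{\ge0.9}_{\inf}\big(r\to\X(w\U g)\big)\ \wedge\ \G^{\ge0.05}_{\inf}m .
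\]
Only the second until is exposed, so this specification can be handled exactly. For arbitrary formulae we give an algorithm that is exact up to any prescribed error in the frequency bounds.

\mypara{Related work.}
Logics with a frequency \emph{until} are undecidable even without probabilities~\cite{BDL12,BMM14}. With frequency \emph{globally} operators only, model checking is decidable for non-probabilistic systems~\cite{THHY12} and for Markov chains~\cite{FK15}. For MDPs, decidability is known for fLTL$_{\setminus\G\mathbf U}$~\cite{FKK15}, for formulae whose only frequency operator is $\G^{\ge1}_{\inf}$~\cite{FK15}, and for almost-sure satisfaction of $\G^{>p}_{\inf}(a\U b)$~\cite{PB20}. The last result builds on the saturation points of Baier, Bertrand, Piribauer and Sankur~\cite{BBPS19}. Our decidable fragment contains the first and the third case and is incomparable with the second.

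The closest lower bound is due to Piribauer and Baier~\cite{PB20}. They store an integer weight in the positions with unresolved untils and show that the problem is at least as hard as Positivity of linear recurrence sequences, whose decidability is open. We use their idea of storing numbers, together with Minsky's encoding of counters~\cite{Min67} and a proper scoring rule in the sense of~\cite{Sav71}.

Our algorithms also reuse several known ideas. Tokens come from~\cite{FKK15}, and guessing which subformulae hold in the limit from~\cite{FK15,FKK15,EKS18}. The reduction to reachability follows~\cite{FK15,FKK15}. Flows and the concatenation of ever longer strategies are standard for multiple mean payoffs~\cite{BBC14,CKK15}. Our notion of approximation is that of $\delta$-decidability~\cite{GAC12}. For partially observable MDPs, in contrast, even approximation is undecidable~\cite{MHC03}.

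\mypara{Our contributions.}
We determine the exact degree of undecidability of controller synthesis for fLTL, with strict, non-strict and mixed bounds. We extend the decidable fragment of~\cite{FKK15} to the largest possible number of exposed untils. Finally, we give what is to our knowledge the first approximation algorithm for the whole logic. Its main difficulty is the mixture of the two kinds of limits: a limit superior can be attained by occasional luck, while a limit inferior must survive bad luck.

Section~\ref{sec:alg} states the results and reduces the upper bounds to three propositions on strongly connected MDPs. Section~\ref{sec:undec} gives the lower bounds, and Sections~\ref{sec:approx} and~\ref{sec:one} treat the propositions. Proofs omitted from the text are in the appendix.

\section{Preliminaries}

Vectors are compared coordinatewise, and a number added to a vector is added to each coordinate. For a vector $z$ and a set $F$ of coordinates, $z(F)=\sum_{q\in F}z(q)$.

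\mypara{MDPs and strategies.}
An MDP $\M$ has a finite set $S$ of states, labelled by sets of atomic propositions, an initial state, and a finite set of actions. Each action $a$ is enabled in exactly one state $s_a$ and has a rational distribution $\Delta(a)$ of successors. Each state has an enabled action. The length $|h|$ of a finite path is its number of actions, and $h_n$ is the prefix of length $n$ of a run $s_0a_0s_1a_1\cdots$. A set of states is \emph{closed} if no transition leaves it.

A \emph{strategy} $\sigma$ maps finite paths to distributions on the enabled actions and induces a probability measure $\pr^\sigma$ on runs. It is \emph{MD} if it is memoryless and deterministic. We freely use private memory and private coins; conditioning on the history turns such a strategy into an ordinary one.

An \emph{end component} is a strongly connected sub-MDP, and a \emph{MEC} is a maximal one. Almost surely, the states and actions seen infinitely often form an end component~\cite{BK08}. For non-negative rewards, and in particular for reachability, the maximal expected total reward is attained by an MD strategy~\cite{Put94}. We also use standard martingale results: L\'evy's zero-one law, the conditional Borel--Cantelli lemma, Azuma's inequality and the strong law for martingale differences of bounded variance~\cite{Wil91}.

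\mypara{Frequency LTL.}
Formulae are given by
\[
\varphi::=\true\mid\false\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\F\varphi\mid\G\varphi\mid\varphi\U\varphi\mid\G^{\bowtie p}_{\ext}\varphi ,
\]
where ${\bowtie}\in\{\ge,>\}$, $\ext\in\{\inf,\sup\}$ and $p$ is rational. The LTL operators have their usual meaning. If $Y_t$ is the number of positions $i<t$ whose suffix satisfies $\varphi$, then $\G^{\bowtie p}_{\ext}\varphi$ holds iff $\operatorname{lim\,ext}_{t\to\infty}Y_t/t\bowtie p$. We put $\val(\varphi)=\sup_\sigma\pr^\sigma[\varphi]$. For rational $\delta$, the formula $\varphi^{\delta}$ arises from $\varphi$ by adding $\delta$ to every frequency bound. Thus $\varphi^{-\delta}$ is weaker than $\varphi$ when $\delta>0$.

\section{Model-checking algorithm}\label{sec:alg}

We study the problem of~\cite{FKK15} without any restriction on the formula.

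\medskip\noindent
\framebox[\textwidth]{\parbox{0.96\textwidth}{\textbf{Controller synthesis problem:} The input is an MDP, an fLTL formula $\varphi$ and a rational $x\in[0,1]$. Is there a strategy $\sigma$ with $\pr^\sigma[\varphi]\ge x$?}}
\medskip

\begin{theorem}\label{thm:dec}
Controller synthesis is decidable for formulae with at most one exposed until, and a witness strategy can be computed. For formulae with no exposed until it is 2EXPTIME-complete.
\end{theorem}

\begin{theorem}\label{thm:undec}
Controller synthesis for fLTL is $\Sigma^0_2$-complete. It is $\Pi^0_1$-complete if all frequency bounds are non-strict, and $\Sigma^0_1$-complete if all are strict. With $\xi=(a\U b)\vee(c\U d)$ and $x=1$, the three lower bounds hold, respectively, for the fixed formulae
\[
\G^{\ge1/2}_{\inf}\xi\wedge\G^{>0}_{\inf}e,\qquad \G^{\ge1/2}_{\ext}\xi,\qquad \G^{>1/2}_{\ext}\xi ,
\]
where $\ext$ is either of $\inf$ and $\sup$.
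\end{theorem}

\begin{theorem}\label{thm:approx}
Given an MDP, any fLTL formula $\varphi$ and a rational $\delta>0$, one can compute in elementary time a rational $x^*$ and a program for a strategy $\sigma$ such that
\[
\val(\varphi)\ \le\ x^*\ \le\ \pr^\sigma[\varphi^{-\delta}].
\]
\end{theorem}

The algorithms share three steps.

\mypara{1.~Normal form.}
Let $\Rec$ be the set of $\F$-, $\G$- and frequency subformulae of $\varphi$. For $R\subseteq\Rec$, obtain $\xi[R]$ from $\xi$ by replacing each maximal subformula from $\Rec$ with $\true$ if it is in $R$, and with $\false$ otherwise. Obtain $\xi\langle R\rangle$ by replacing only the maximal frequency subformulae in this way. Let $\psi_R$ be the conjunction of $\varphi\langle R\rangle$ and of $\F\G(\chi\langle R\rangle)$ for all $\F$- and $\G$-formulae $\chi\in R$.

\begin{lemma}\label{lem:nf}
$\displaystyle\varphi\ \equiv\ \bigvee_{R\subseteq\Rec}\Big(\psi_R\wedge\bigwedge_{\G^{\bowtie p}_\ext\xi\in R}\G^{\bowtie p}_\ext\big(\xi[R]\big)\Big)$.
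\end{lemma}

Each $\psi_R$ is an LTL formula. Each $\xi[R]$ is built from constants and literals by $\wedge$, $\vee$, $\X$ and $\mathbf U$, and its untils are exposed untils of $\varphi$.

\mypara{2.~Product.}
We form the product of $\M$ with deterministic Rabin automata for all $\psi_R$, and let it also remember the last $2|\varphi|+1$ letters. Its size is polynomial in $\M$ and doubly exponential in $\varphi$. On the product, $\varphi$ is a disjunction of exponentially many \emph{clauses}. A clause consists of one Rabin pair and of constraints $\G^{\bowtie_jp_j}_{\ext_j}\xi_j$ for $j\in D=I\uplus J$, where $I$ indexes the inferior and $J$ the superior limits. A \emph{candidate} is a clause together with an end component $\C$ that is maximal among those avoiding the ``finitely often'' set of the pair, and that meets its ``infinitely often'' set.

\mypara{3.~Product analysis.}
Fix a candidate, and let $Y^j_t$ count the positions $i<t$ that satisfy $\xi_j$. A run \emph{meets} $v\in\mathbb R^D$ if
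\[
\liminf_{t\to\infty}Y^j_t/t\ge v_j\ \ (j\in I)\qquad\text{and}\qquad\limsup_{t\to\infty}Y^j_t/t\ge v_j\ \ (j\in J).
\]
Let $\V$ be the set of vectors met with positive probability under some strategy in $\C$, from some state. The candidate is \emph{winning} if some $v\in\V$ \emph{satisfies the bounds}, that is, $v_j\bowtie_jp_j$ for all $j$. The next three propositions are our black boxes.

\begin{proposition}\label{prop:closed}
The set $\V$ is topologically closed. For each $v\in\V$ there is a strategy in $\C$ that, from every state, almost surely meets $v$ and visits all states infinitely often.
\end{proposition}

\begin{proposition}\label{prop:test}
There is a test, running in elementary time, that takes a candidate, a rational vector $v$ and an integer $m\ge1$, and accepts whenever $v\in\V$. If it accepts, it outputs a program for a strategy in $\C$ that, from every state, almost surely meets $v-11/m$ and visits all states infinitely often.
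\end{proposition}

\begin{proposition}\label{prop:one}
If the $\xi_j$ together contain exactly one occurrence of $\mathbf U$, it is decidable whether the candidate is winning.
\end{proposition}

Proposition~\ref{prop:closed} reduces synthesis to reachability.

\begin{lemma}\label{lem:reach}
The value $\val(\varphi)$ is attained. It equals the maximal probability of reaching a state of a winning candidate.
\end{lemma}

\mypara{Finishing the proofs of the upper bounds.}
For Theorem~\ref{thm:approx}, run the test on every candidate with $v=(p_j)_{j\in D}$ and $m>11/\delta$. Let $x^*$ be the maximal probability of reaching an accepted candidate. All winning candidates are accepted, so $x^*\ge\val(\varphi)$. The strategy $\sigma$ reaches the accepted candidates optimally and then switches to the strategy output by the test. The normal form of $\varphi^{-\delta}$ is that of $\varphi$ with shifted bounds, so $\pr^\sigma[\varphi^{-\delta}]\ge x^*$.

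For Theorem~\ref{thm:undec}, Propositions~\ref{prop:closed} and~\ref{prop:test} show that a rational $v$ lies in $\V$ iff the test accepts it for all $m$. So being winning is a $\Pi^0_1$ property when all bounds are non-strict. In general it is $\Sigma^0_2$, by quantifying over rational $v$. When all bounds are strict, it holds iff for some $m$ the test accepts $(p_j+12/m)_j$, which is $\Sigma^0_1$. By Lemma~\ref{lem:reach}, the answer to the synthesis problem is a computable positive Boolean combination of these properties.

For Theorem~\ref{thm:dec}, candidates with an until are handled by Proposition~\ref{prop:one}; their witnesses are computed in Remark~\ref{rem:witness}. In a candidate without untils, each $\xi_j$ is determined by the remembered letters, so the constraints are mean-payoff conditions on state rewards. By~\cite[Theorem~3]{FKK15}, in a strongly connected MDP a conjunction of B\"uchi conditions and such conditions has maximal probability $0$ or $1$, the same from all states, and this probability and a witness are computable in polynomial time. Hardness is inherited from LTL~\cite{CY95}.\qed

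\begin{corollary}\label{cor:generic}
There is a procedure that, for each $\M$ and $\varphi$, computes $\val(\varphi^t)$ exactly for all but finitely many rational shifts $t$, and diverges on the others.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:reach}, the monotone function $t\mapsto\val(\varphi^t)$ has finitely many values, so it is locally constant except at finitely many points. Applying Theorem~\ref{thm:approx} to $\varphi^{t+\delta}$ and to $\varphi^t$ gives
$\val(\varphi^{t+\delta})\le x_1^*\le\val(\varphi^t)\le x_2^*\le\val(\varphi^{t-\delta})$.
Halve $\delta$ until $x_1^*=x_2^*$.\qed
\end{proof}

\section{Undecidability with two exposed untils}\label{sec:undec}

In this section we give the lower bounds of Theorem~\ref{thm:undec}. Chance writes down a sequence of numbers, and the controller reports how consecutive numbers compare. The frequency of $\xi$ makes truthful reports optimal. A finite checker can then recognise computations of a counter machine from the reports.

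\mypara{Counter machines.}
Fix a deterministic counter machine and assign a prime to each counter. A positive integer $n$ encodes the valuation given by the exponents of these primes in $n$. Let $\Pi$ be the product of the primes, and call $1$, the primes and their inverses \emph{ratios}. One step of the machine multiplies $n$ by a ratio. This ratio and the next control state depend only on the current control state and on $n\bmod\Pi$. Let $H$ be the set of $n$ from which the machine halts when started in its initial control state. Deciding whether $H\ne\emptyset$ is $\Sigma^0_1$-complete, and deciding whether $H$ omits some positive integer is $\Sigma^0_2$-complete~\cite{Min67,Rog67}.

\mypara{Episodes.}
A run of our MDP is a sequence of \emph{episodes}. An episode has \emph{phases} $0,1,\dots,K$ followed by a \emph{closing}.
\begin{itemize}
\item Phase $k$ starts with one state labelled $\{a\}$ if $k$ is odd and $\{c\}$ if $k$ is even. Then come $n_k$ states labelled $\{a,c\}$. Each of them is marked as the last one with probability $1/2$, so $\pr[n_k=n]=2^{-n}$ for $n\ge1$.
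\item In the last state of phase $0$, the controller chooses a bit $A$. If $A=1$, the first state of phase $1$ also carries the label $e$.
\item The last state of a phase $k\ge1$ displays a uniformly random ratio $v_k/u_k$, in lowest terms. The controller makes a \emph{claim} $\kappa_k\in\{-1,0,1\}$, which is \emph{true} if it is the sign of $\Gamma_k=u_kn_k-v_kn_{k-1}$. Then a fair coin decides whether phase $k+1$ or the closing follows.
\end{itemize}
The states remember the lengths of the current and the previous phase modulo $\Pi$, and the state of a \emph{checker}. The checker starts in the initial control state if $A=1$, and is off if $A=0$. Suppose it is in a non-halting control state when $\kappa_k$ is claimed. If $\kappa_k=0$ and $v_k/u_k$ is the ratio prescribed by that control state and $n_{k-1}\bmod\Pi$, it moves to the prescribed next control state. Otherwise it turns off. Once halted or off, it stays so for the rest of the episode.

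Let $Z=1$ if the checker has halted when the closing starts, and $Z=0$ otherwise. Let $\varrho(n)$ be the probability of $Z=1$ given $n_0=n$, when $A=1$ and all claims are true. Then $\varrho(n)>0$ iff $n\in H$.

\mypara{Closing.}
At the end of phase $K$, one until is pending on the last $n_K$ positions. Call it \emph{young}; it is $c\U d$ if $K$ is odd and $a\U b$ otherwise. The other, \emph{old}, until is pending on the last $n_{K-1}+1+n_K$ positions. Write $\kappa,u,v$ for $\kappa_K,u_K,v_K$. The closing starts with one state. With probability $\frac13-\eta\kappa v$ it is labelled only by the goal ($b$ or $d$) of the old until. With probability $\frac13+\eta\kappa(u+v)$ it is labelled only by the goal of the young until. Otherwise its label is empty. Ten more states follow. With probability
\[
\tfrac1{10}\Big(7+\eta\big(\kappa(v-u)-\tfrac12|\kappa|-\mu+\beta Z\big)\Big)
\]
they are all labelled $\{b\}$, and otherwise all their labels are empty. Here $\beta=\pm\frac14$ is a parameter, $\mu=\Ex[\max(|\Gamma_1|-\frac12,0)]$, and $\eta>0$ is a rational small enough to make all these numbers probabilities.

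\begin{lemma}\label{lem:episode}
The number $\mu$ is a computable rational. The lengths of the episodes are i.i.d.\ with mean $20$ and finite variance. Under any strategy and conditioned on the earlier episodes, the number $X$ of positions of an episode that satisfy $\xi$ obeys
\[
\Ex[X]\ \le\ 10+\eta\beta\,\Ex[A\varrho(n_0)],
\]
with equality if all claims are true.
\end{lemma}

If $A=1$ is forced, the best frequency of $\xi$ is therefore $\frac12+\frac{\eta\beta}{20}\Ex[\varrho(n_0)]$. It equals $\frac12$ iff $H$ is empty. If $A$ is left to the controller, then $\G^{>0}_{\inf}e$ makes it choose an input on which the machine must not halt. Appendix~\ref{app:undec} derives the three lower bounds from this.

\begin{remark}
The \emph{long-run probability} of~\cite{BBPS19,PB20} averages the conditional probabilities of $\xi$, given the history, instead of its truth values. Summed over an episode, these have the same expectation as $X$ and are bounded by its length. So the same proof shows that the threshold problem for maximal long-run probabilities of co-safety properties, shown Positivity-hard in~\cite{PB20}, is undecidable for the fixed property $\xi$.
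\end{remark}

\section{Verifying strongly connected MDPs approximately}\label{sec:approx}

This section is devoted to Propositions~\ref{prop:closed} and~\ref{prop:test}. A formula $\xi_j$ holds on a word iff some finite prefix guarantees it, and these prefixes are recognised by a deterministic automaton of doubly exponential size~\cite{KV01}. The product of these automata is a \emph{monitor}: a deterministic transition system $(Q,q_0,\tau)$ that reads the states of the MDP, with closed sets $F_j\subseteq Q$.

Before every step we put a new \emph{token} on $q_0$. At time $t$, token $i$ is in $\tau(q_0,s_i\cdots s_{t-1})$. It is \emph{$j$-accepted} if it ever enters $F_j$, so $Y^j_t$ counts the $j$-accepted tokens among the first $t$. For a finite path $h$, the vector $\tok(h)\in\Nset^Q$ records where its $|h|$ tokens are at its end. Unlike in~\cite{FKK15}, the number of unresolved tokens is unbounded.

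\begin{example}\label{ex:gamble}
In a state labelled $a$, the controller may either stay or toss a fair coin. The coin leads for one step to a state labelled $b$ or to an unlabelled state, and then back. The best lower frequency of $a\U b$ is $\frac12$. Upper frequency $1$ is achieved by staying for rapidly growing times, but then lost tosses ruin the lower frequency. Still, both can be achieved together. The controller stakes only a small fraction of the elapsed time on each toss, and waits for a streak of wins.
\end{example}

\subsection{Expected frequencies}

We first show that pending tokens can be resolved in a time that does not depend on their number. The \emph{tracker} of an MDP has states $(s,f)$ with $f:Q\to Q$. On leaving $s$ it replaces $f$ by $\tau(\cdot,s)\circ f$. Started with the identity, it follows all existing tokens at once. We apply the next lemma to trackers.

\begin{lemma}[Flushing]\label{lem:flush}
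For an MDP and $\rho>0$ one can compute $B$ with the following property. For all closed sets $T_1,\dots,T_d$, every initial state and every strategy $\sigma$, there is a strategy $\sigma'$ with $\pr^{\sigma'}[s_B\in T_j]\ge\pr^\sigma[\text{reach }T_j]-\rho$ for all $j$.
\end{lemma}

This is the main tool in the proof of Proposition~\ref{prop:closed}. It also lets us approximate expected frequencies. For a strongly connected MDP with a monitor, let $L_\ell$ be the set of $u\in[0,1]^D$ such that, from every state, some strategy has $\Ex[\tok(h_\ell)(F_j)]\ge\ell u_j$ for all $j$. It is a computable rational polytope containing $0$. To \emph{play $u$} is to restart these strategies every $\ell$ steps. By Azuma's inequality, for each $\eps>0$ we then have
\begin{equation}\label{eq:play}
\pr\big[\exists t\ge b\ \exists j:\ \tok(h_t)(F_j)<t(u_j-\eps)\big]\ \le\ e^{-\Omega(b)},
\end{equation}
with computable constants.

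\begin{lemma}[Averages]\label{lem:avg}
Given $\eps>0$, one can compute $\ell$ and $n_0$ such that for every strategy, every initial state and every $n\ge n_0$ there is $u\in L_\ell$ with $\Ex[Y_n]/n\le u+\eps$.
\end{lemma}

\subsection{Blocks produced with positive probability}

For superior limits we need to know which token vectors a long block can produce with a probability that does not vanish as the block grows. The next lemma computes them approximately and shows that all other vectors are exponentially unlikely. For an integer $g\ge1$, let $Z_g=\{z\in(\frac1g\Nset)^Q\mid z(Q)\le1\}$.

\begin{lemma}[Blocks]\label{lem:block}
For any MDP $\N$ with a monitor and any $g$, one can compute a set $T$ of triples $(s,z,s')$, where $s,s'$ are states and $z\in Z_g$, with the following properties.
\begin{enumerate}
\item[(a)] For each $(s,z,s')\in T$ there are $\pi>0$ and strategies $\sigma_n$, computable from $n$, such that for all large $n$, with probability at least $\pi$ the run from $s$ has a prefix $h$ ending in $s'$ with $|h|\le n$ and $\tok(h)\ge nz$.
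\item[(b)] Call a path $h$ from $s$ to $s'$ \emph{covered} if $\tok(h)/|h|\le z+2/g$ for some $(s,z,s')\in T$. The probability that $h_n$ is not covered is at most $e^{-\Omega(n)}$, uniformly over strategies and initial states.
\end{enumerate}
\end{lemma}

To construct $T$, we let the controller predict where the tokens will end. The MDP $\hat\N$ has states $(s,f)$, where $f$ is a partial map from $Q$ to $Q$, and a sink. An action is an action of $s$ together with an extension $f'$ of $f$. It leads to $(s',f'')$, where $s'$ is drawn as in $\N$ and $f''$ is defined exactly by $f''(\tau(q,s))=f'(q)$ for $q\in\operatorname{dom}f'$. If these equations conflict, it leads to the sink.

The monitor of $\hat\N$ has an additional absorbing state $\bar q$, called a \emph{colour}, for each $q\in Q$. Its closed sets are the singletons $\{\bar q\}$. On reading $(s,f)$, a token in $q$ moves to $\overline{f(q)}$ if $q\in\operatorname{dom}f$, and to $\tau(q,s)$ otherwise. A path of $\hat\N$ is \emph{sound from $s$ to $s'$} if it leads from $(s,\emptyset)$ to some $(s',f)$ where $f$ is a restriction of the identity. On a sound path all predictions are correct: a token coloured $\bar q$ ends in $q$ on the underlying path of $\N$.

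Put $\eps=1/(8g)$. For each MEC $E$ of $\hat\N$, let $L(E)\subseteq[0,1]^Q$ be the polytope that Lemma~\ref{lem:avg} gives for $\eps$. For a path $\hat h$, let $L(\hat h)$ be the convex hull of $0$ and of the sets $L(E)$ for all MECs $E$ that have a state on $\hat h$. We put $(s,z,s')$ into $T$ iff $z\in Z_g$ and $z\le(1-\eps)u$ for some $u\in L(\hat h)$ and some sound path $\hat h$ from $s$ to $s'$. This can be decided by graph search and linear programming.

\subsection{The test}

We reject if some $v_j>1$ and replace negative entries of $v$ by $0$. Let $g=2|Q|m^2$. An attempt at a superior limit will consist of $m^2$ blocks, whose tokens we record in a \emph{ledger}.

The \emph{ledger MDP} has states $(s,z_1,\dots,z_k)$, where $s$ is a state of $\C$, $0\le k\le m^2$ and $z_i\in Z_g$. It moves as $\C$ does, and on leaving $s$ it moves the mass of each $z_i$ along $\tau(\cdot,s)$. A state is \emph{settled} if
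\[
z_1(F_j)+\dots+z_l(F_j)\ \ge\ lv_j-3\qquad\text{for all }l\le k\text{ and }j\in I.
\]
The settled states form a closed set. A state is \emph{safe} if this set can be reached from it almost surely, and an action is safe if all its successors are. Let $\N$ be the sub-MDP of safe states and actions, and let $T$ be given by Lemma~\ref{lem:block} for $\N$.

A \emph{plan} for $j\in J$ consists of triples $(\alpha_k,z_k,\alpha_k')\in T$ for $1\le k\le m^2$ and a \emph{final path} in $\N$. The state $\alpha_1$ has an empty ledger, and $\alpha_{k+1}$ is $\alpha'_k$ with $z_k$ appended. The final path leads from $\alpha_{m^2+1}$ to a state whose ledger has total mass at least $m^2v_j-3$ in $F_j$. The test accepts iff
\begin{enumerate}
\item[(T1)] the polytope that Lemma~\ref{lem:avg} gives for $\C$ and $\eps=1/m$ contains some $u$ with $u_j\ge v_j-2/m$ for all $j\in I$, and
\item[(T2)] every $j\in J$ has a plan.
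\end{enumerate}

\begin{lemma}[Completeness]\label{lem:complete}
If $v\in\V$, the test accepts.
\end{lemma}

\begin{lemma}[Soundness]\label{lem:sound}
If the test accepts, it yields a computable strategy that, from every state, almost surely meets $v-11/m$ and visits all states infinitely often.
\end{lemma}

The strategy alternates between playing $u$ and attempting a plan. Since the ledger stays safe, a failed attempt can be abandoned without harming the inferior limits.

\mypara{Complexity.}
The test builds the monitor, the ledger MDP, $\hat\N$, the trackers of its MECs, the numbers $\ell$, the polytopes and the set $T$. Each takes time elementary in the size of the preceding objects, and plans are found by graph search. This finishes the proof of Proposition~\ref{prop:test}.

\section{Verifying strongly connected MDPs with one exposed until}\label{sec:one}

We turn to Proposition~\ref{prop:one}. Let $\xi_0$ contain the until. Then $\xi_0\equiv\theta_0\vee(\theta_1\wedge\X^l(\chi\U\chi'))$ for until-free $\theta_0,\theta_1,\chi,\chi'$. The state at time $t$ determines the truth of all these until-free formulae, and of the other $\xi_j$, at the positions $t'=t-|\varphi|$ and $t'-l$.

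Call the state \emph{paying} if $\chi'$ holds at $t'$, and \emph{waiting} if $\chi\wedge\neg\chi'$ does. Let $\Pay$ be the set of paying states. We define functions $r_j$ and $w$ from states to $\{0,1\}$, evaluating formulae at $t'-l$:
\begin{itemize}
\item for $j\ne0$, $r_j=1$ iff $\xi_j$ holds;
\item $r_0=1$ iff $\theta_0$ holds, or $\theta_1$ holds and the state is paying;
\item $w=1$ iff $\theta_1\wedge\neg\theta_0$ holds and the state is waiting.
\end{itemize}
A visit to a state with $w=1$ is a \emph{deposit}. It is \emph{paid} if there is a later non-waiting state and the first one is paying. Up to a bounded error, $Y^j_t$ is the sum of $r_j$ before time $t$, plus, for $j=0$, the number of deposits before time $t$ that are paid.

For $B\in\Nset\cup\{\infty\}$, the MDP $\C_B$ extends $\C$ by a \emph{level} $k\in\Nset$. The level is reset to $0$ on entering a non-waiting state, and becomes $\min(k+w(s),B)$ on entering a waiting state $s$. Non-waiting states exist only at level $0$.

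A \emph{flow} is a summable non-negative weighting $y$ of actions whose inflow and outflow agree at every state. We write $\bar y$ for its projection to $\C$, and $f\cdot\bar y=\sum_af(s_a)\bar y(a)$. A \emph{waiting flow} is a flow of $\C$ that uses waiting states only.

Let $\underline c(s)$ be the maximal probability that the first non-waiting state of a run from $s$ is paying, and let $\overline c(s)=\lceil\underline c(s)\rceil$. For $c\in\{\underline c,\overline c\}$, a \emph{$c$-solution} is a flow $y$ of $\C_\infty$ together with a waiting flow $y'$, of total mass $1$. Its \emph{profile} is $\tilde y=\bar y+y'$. Its \emph{value} $u$ is given by $u_j=r_j\cdot\tilde y$ for $j\ne0$ and
\[
u_0=r_0\cdot\tilde y+\pot(y)+(wc)\cdot y',\qquad \pot(y)=\sum\nolimits_{a,k}k\,y(a,k)\,\Delta(a)(\Pay).
\]
Intuitively, $y'$ describes very long waits. Their deposits are worth $\underline c$ on average and $\overline c$ with luck. In Example~\ref{ex:gamble} these values are $\frac12$ and $1$.

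\begin{lemma}\label{lem:char}
The candidate is winning iff the value of some $\underline c$-solution satisfies the bounds indexed by $I$, and for each $j\in J$ the value of some $\overline c$-solution satisfies the bounds indexed by $I\cup\{j\}$.
\end{lemma}

These are linear programs with infinitely many variables. For a single objective, a saturation point makes such a problem finite~\cite{BBPS19,PB20}. To handle several constraints, we discard the actions that the other constraints forbid and combine saturation with a Lagrange multiplier.

\begin{lemma}\label{lem:lp}
Given $c\in\{\underline c,\overline c\}$ and $D'\subseteq D$, it is decidable whether the value of some $c$-solution satisfies the bounds indexed by $D'$.
\end{lemma}

Together, the two lemmas prove Proposition~\ref{prop:one}.

\section{Conclusions}

Exact controller synthesis for fLTL is decidable with one exposed until and undecidable with two. For every formula, it is solvable up to an arbitrarily small change of the frequency bounds.

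Some questions of complexity remain. We have no bound on the running time of the procedure for one exposed until, and the elementary bound of Theorem~\ref{thm:approx} is far above the 2EXPTIME lower bound inherited from LTL. Our reduction compares two counts that are reset separately, so it does not settle the Positivity-hard problems with a single weight function studied in~\cite{PB24}.

\appendix

\section{Proofs of Section~\ref{sec:alg}}

\begin{proof}[of Lemma~\ref{lem:nf}]
Fix a word. The truth value of each formula in $\Rec$ is eventually constant along it, and that of a frequency formula is constant. Let $R^*$ be the set of those that are eventually true. For every subformula $\xi$, the formula $\xi\langle R^*\rangle$ agrees with $\xi$ at all positions, and $\xi[R^*]$ agrees with $\xi$ at all but finitely many. So if $\varphi$ holds, so does the disjunct for $R^*$.

Conversely, let the disjunct for $R$ hold. We show $\chi\in R^*$ for all $\chi\in R$, by induction on the size of $\chi$. All operators are monotone. Hence, if $\chi$ is an $\F$- or $\G$-formula, the induction hypothesis shows that $\chi\langle R\rangle$ implies $\chi$ at every position. If $\chi=\G^{\bowtie p}_\ext\xi$, it shows that $\xi[R]$ implies $\xi$ at all but finitely many positions. In both cases the disjunct gives $\chi\in R^*$. Thus $R\subseteq R^*$, and $\varphi\langle R\rangle$ implies $\varphi$.\qed
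\end{proof}

\begin{proof}[of Lemma~\ref{lem:reach}]
Let $W$ be the set of states of winning candidates. Reach $W$ optimally and then switch to a strategy from Proposition~\ref{prop:closed}. This almost surely satisfies a clause once $W$ is reached.

Conversely, suppose that under some strategy, with positive probability, $\varphi$ holds and $W$ is never visited. Almost every run satisfying a clause eventually uses only actions of a candidate for that clause. By countable additivity, there are a candidate, a finite path $h$ and a rational $v$ satisfying the bounds such that the following has positive probability: the run extends $h$, then uses only actions of the candidate, meets $v$, and never visits $W$. Take the strategy after $h$ and change it arbitrarily where it would use another action. It shows $v\in\V$. So the candidate is winning and these runs do visit $W$, a contradiction.\qed
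\end{proof}

\section{Proofs of Section~\ref{sec:undec}}\label{app:undec}

\begin{proof}[of Lemma~\ref{lem:episode}]
For coprime $u,v$ we have $\pr[un_1=vn_0]=1/(2^{u+v}-1)$ and
\[
\Ex|un_1-vn_0|=2u+2v-2\Ex\min(un_1,vn_0)=2u+2v-2\sum_{t\ge0}2^{-\lfloor t/u\rfloor-\lfloor t/v\rfloor}.
\]
Increasing $t$ by $uv$ multiplies a term by $2^{-u-v}$. So the sum, and hence $\mu$, is a computable rational.

The variables $K$, $n_k$ and $v_k/u_k$ are independent, and their law does not depend on the strategy. Also $\Ex K=\Ex n_k=2$. The length of an episode is $\sum_{k\le K}(n_k+1)+11$, with mean $3\cdot3+11=20$ and finite variance.

Fulfilling the old until makes $\xi$ true at $n_{K-1}+n_K+2$ positions, counting the first state of the closing. Fulfilling the young one makes it true at $n_K+1$ positions. The last ten states affect no other position. We have
\[
-v(n_{K-1}+n_K+2)+(u+v)(n_K+1)+(v-u)=\Gamma_K .
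\]
So the expectation of $X$, given everything before the closing, is
\[
\tfrac13(n_{K-1}+2n_K+3)+7+\eta\big(\kappa\Gamma_K-\tfrac12|\kappa|-\mu+\beta Z\big).
\]
The first term has mean $3$. Since $\Gamma_K$ is an integer, the score $\kappa\Gamma_K-\frac12|\kappa|$ equals $\max(|\Gamma_K|-\frac12,0)$ for the true claim and is smaller by at least $\frac12$ for a false one. The score of the true claim has mean $\mu$.

Let $\lambda$ be the probability that the episode contains a false claim. The first false claim is followed by the closing with probability $\frac12$. So the expected score is at most $\mu-\lambda/4$.

Let $Z^*$ be the value that $Z$ would take on the same random data with $A=1$ and true claims. If no claim is false, then $Z=AZ^*$. As $A$ is chosen before the data after $n_0$ are drawn, $\Ex[AZ^*]=\Ex[A\varrho(n_0)]$. Therefore $\beta\,\Ex Z\le\beta\,\Ex[A\varrho(n_0)]+\lambda/4$. Adding the two estimates gives the inequality. Both are equalities when $\lambda=0$.\qed
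\end{proof}

\begin{proof}[of the lower bounds in Theorem~\ref{thm:undec}]
Write $X_i$ and $A_i$ for the values in episode $i$. They are bounded by its length. So, almost surely, their averages over the first $i$ episodes differ by $o(1)$ from the averages of their conditional expectations. Also, the first $i$ episodes have total length $20i+o(i)$. Hence the lower and upper frequencies of $\xi$ and $e$ are $\frac1{20}$ of the lower and upper limits of these averages.

First force $A=1$. By Lemma~\ref{lem:episode}, under every strategy the upper frequency of $\xi$ is almost surely at most $\frac12+\frac{\eta\beta}{20}\Ex[\varrho(n_0)]$. With true claims the frequency almost surely converges to this number. For $\beta=-\frac14$, the value of $\G^{\ge1/2}_\ext\xi$ is thus $1$ if $H=\emptyset$ and $0$ otherwise. For $\beta=\frac14$, the value of $\G^{>1/2}_\ext\xi$ is $1$ if $H\ne\emptyset$ and $0$ otherwise.

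Now leave $A$ to the controller and take $\beta=-\frac14$. If some $n\notin H$, choose $A=1$ exactly when $n_0=n$, and make true claims. Almost surely $\xi$ has frequency $\frac12$ and $e$ has frequency $2^{-n}/20>0$.

If $H$ contains all positive integers, then $\varrho_B=\min_{n\le B}\varrho(n)>0$ for each $B$, and $\Ex[A\varrho(n_0)]\ge\varrho_B(\Ex A-2^{-B})$. So under every strategy, almost surely and for all $B$,
\[
\limsup_{i\to\infty}\frac1i\sum_{k\le i}\Big(X_k+\tfrac14\eta\varrho_B\,(A_k-2^{-B})\Big)\le10 .
\]
On such a run, $\G^{\ge1/2}_{\inf}\xi$ forces the upper average of the $A_k$ to be at most $2^{-B}$ for all $B$. Then $e$ has frequency $0$. So the conjunction has value $0$.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:approx}}

\begin{proof}[of Lemma~\ref{lem:flush}]
Let $k$ be the number of states, $p$ the least positive transition probability, and $B=k\lceil p^{-k}/\rho\rceil$. Under an MD strategy, the probability that a given set is reached, but not within $B$ steps, is at most $(1-p^k)^{B/k}\le\rho$.

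The vectors $(\pr^{\sigma'}[s_B\in T_j])_j$ form a polytope. By separation from its downward closure, it suffices to treat each convex combination of the coordinates. Up to a constant, $\sum_j\lambda_j\pr[\text{reach }T_j]$ is an expected total reward, with reward $\lambda_j\ge0$ for entering $T_j$. An MD strategy maximises it, and this strategy loses at most $\rho$ by stopping at time $B$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:closed}]
Let $v$ be in the closure of $\V$, so $v\le1$, and put $\eps_r=2^{-r}$. Then $v-\eps_r/2\in\V$. By L\'evy's law, there are a strategy and a history after which this vector is met with probability above $1-\eps_r$. Meeting a vector does not depend on finite prefixes, and $\C$ is strongly connected. So some strategy $\sigma_r$ achieves this probability from every state. Hence there is $b_r$ such that under $\sigma_r$, from every state and with probability above $1-\eps_r$:
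\begin{enumerate}
\item[(1)] $Y^j_t\ge t(v_j-\eps_r)-b_r$ for all $j\in I$ and all $t$;
\item[(2)] for each $j\in J$, $Y^j_t\ge t(v_j-\eps_r)$ for infinitely many $t$.
\end{enumerate}
Let $B_r$ be given by Lemma~\ref{lem:flush} for the tracker of $\C$ and $\eps_r$.

We play in rounds. Round $r$ starts at a fixed time $t_r$. It plays $\sigma_r$ for $T_r$ steps, flushes for $B_r$ steps, and takes $|S|$ uniformly random actions, where $S$ is the state set of $\C$. Counting time from the start of the round, let $G_r$ be the event that (1) holds for all $t\le T_r$, and that for each $j\in J$ the inequality in (2) holds for some $t\in[rt_r,T_r]$. Choose
\[
T_r\ge r(t_r+b_r+B_r+|S|+b_{r+1})
\]
so large that $G_r$ has probability above $1-\eps_r$ under $\sigma_r$ from every state.

The event $G_r$ depends monotonically on the acceptance of the first $T_r$ tokens. So, given the first $T_r$ steps, it says that the tracker started at that moment reaches a certain closed set. We flush for this set. Then $G_r$ has probability at least $1-2\eps_r$, whatever is played later. By Borel--Cantelli, almost surely all but finitely many $G_r$ hold.

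Suppose $G_r$ and $G_{r+1}$ hold. For $j\in I$ and $t_r+T_r\le t\le t_{r+1}+T_{r+1}$,
\[
Y^j_t\ge t(v_j-\eps_r)-(t_r+b_r+B_r+|S|+b_{r+1})\ge t(v_j-\eps_r-1/r).
\]
For $j\in J$, the same lower bound $t(v_j-\eps_r-1/r)$ holds at some time $t\ge t_r$. So $v$ is met almost surely. In each round the random actions visit any given state with probability bounded away from $0$, so all states are visited infinitely often.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:avg}]
Put $\rho=\eps/4$. Take $B$ as in Lemma~\ref{lem:flush} for the tracker. By the estimate in its proof, every state of the MDP can also be reached from every other within $B$ steps with probability at least $1-\rho$. Let $k=\lceil2B/\rho\rceil$, $\ell=k+2B$ and $n_0=\lceil k/\rho\rceil$.

Fix a strategy $\sigma$ and a state $s$, and let $u=\Ex^\sigma_s[Y_k]/k$. From an arbitrary state, try for at most $B$ steps to reach $s$. Then play $\sigma$ for $k$ steps. Then flush for $B$ steps, with respect to the continuation of $\sigma$ and all the closed sets $\{(s',f)\mid f(q)\in F_j\}$. Each of the $k$ tokens enters $F_j$ by time $\ell$ with a probability at most $2\rho$ below its probability of being $j$-accepted under $\sigma$. Thus
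\[
\Ex[\tok(h_\ell)(F_j)]\ge ku_j-2\rho k\ge\ell(u_j-3\rho),
\]
and $u\le u'+3\rho$ for some $u'\in L_\ell$.

For $n\ge n_0$, split the first $n$ positions into windows of length $k$ and a remainder of at most $\rho n$ positions. Apply the above to each window, conditioned on the history before it, and use the convexity of $L_\ell$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:block}]
(a) Let $z\le(1-\eps)\sum_E\lambda_Eu_E$, with rational $u_E\in L(E)$ and $\sum_E\lambda_E\le1$, where $E$ ranges over the MECs visited by a sound path $\hat h$. Keeping the predictions in memory, try to follow $\hat h$. On first arriving in $E$, make a detour: play $u_E$ for $\lfloor(1-\eps/2)\lambda_En\rfloor$ steps, and then return, inside $E$, to the state where the detour began.

All steps of $\hat h$ succeed with a positive probability that does not depend on $n$ or on the detours. In that case the resulting path is sound. By \eqref{eq:play}, with probability tending to $1$ it also has length at most $n$ and at least $nz(q)$ tokens of each colour $\bar q$.

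\smallskip\noindent
(b) We proceed in three steps.

\emph{Step 1: tokens that are coloured quickly.} For a path $\hat h$ of $\hat\N$, let $y_d(\hat h)$ count, by colour, the tokens that are coloured on $\hat h$ within $d+1$ steps of their birth. Call a path $\hat h$ of length $n$ \emph{$d$-typical} if $y_d(\hat h)/n\le u+5\eps$ for some $u\in L(\hat h)$. We claim that for each $d$ there is $c_d>0$ such that, uniformly over strategies in $\hat\N$, the prefix of length $n$ fails to be $d$-typical with probability $O(e^{-c_dn})$.

Cut time into windows of a fixed length $w\ge(d+1)/\eps$ that exceeds the number $n_0$ of every MEC. A window is \emph{clean} if all its actions belong to the MEC of its first state. For a clean window $i$, let $X_i$ count by colour the tokens born and coloured in it. For other windows put $X_i=0$. If window $i$ starts in a MEC $E$, apply Lemma~\ref{lem:avg} to the strategy modified so as to stay in $E$. This gives $\Ex[X_i\mid\text{past}]\le w(u_i+\eps)$ with $u_i\in L(E)$. If it starts in no MEC, put $u_i=0$. By Azuma's inequality, $\sum_iX_i\le w\sum_iu_i+2\eps n$ except with exponentially small probability. Note that $\frac wn\sum_iu_i\in L(\hat h)$.

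A window that is not clean contains an action belonging to no MEC. Under an MD strategy such actions are transient. So their expected total number is bounded over all strategies and states, by a constant $U$. Iterating Markov's inequality, the probability of seeing $k\lceil2U+1\rceil$ of them is at most $2^{-k}$. Hence, except with exponentially small probability, at most $\eps n$ tokens are born in windows that are not clean. Any other token counted by $y_d$ but by no $X_i$ is born in the last $d+1$ positions of a window, or in the final incomplete window. For large $n$ there are at most $2\eps n$ of these. This proves the claim.

\emph{Step 2: predictions made with hindsight.} Let $K=\lceil|Q|/\eps\rceil$ and $d_0=1$. Choose $d_{k+1}>d_k$ so large that $|Q|^{|Q|/d_{k+1}}\le e^{c_{d_k}/2}$. For a path $h$ of $\N$ of length $n$ and for $k<K$, define the \emph{$k$-th lift} of $h$ to $\hat\N$ as follows. It starts with the empty prediction. At each time $i<n$ divisible by $d_{k+1}$, it extends the prediction to the total map $q\mapsto\tau(q,s_i\cdots s_{n-1})$. It makes no other extensions. Every lift is sound.

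The $k$-th lift is determined by $h$ and a list of $\lceil n/d_{k+1}\rceil$ maps. There are $O(e^{c_{d_k}n/2})$ such lists. A strategy in $\N$ together with a \emph{fixed} list is a strategy in $\hat\N$, if we ignore listed maps that do not extend the current prediction. By Step~1 and a union bound, except with exponentially small probability the $k$-th lift of $h_n$ is $d_k$-typical for every $k<K$.

\emph{Step 3: some lift colours most tokens quickly.} For $d_K\le t<n$, put $O_k(t)=\tau(Q,s_{t-d_k}\cdots s_{t-1})$. Then $O_0(t)\supseteq\dots\supseteq O_K(t)$, and at most $|Q|$ of these inclusions are strict. So there is $k<K$ such that $O_k(t)=O_{k+1}(t)$ for all but $\eps n$ values of $t$.

Take such a $t$. Some $i$ with $t-d_{k+1}\le i<t$ is divisible by $d_{k+1}$. Hence, in the $k$-th lift, the domain of the prediction at time $t$ contains $\tau(Q,s_i\cdots s_{t-1})\supseteq O_{k+1}(t)=O_k(t)$. The token born at $t-d_k$ is either coloured already or lies in $O_k(t)$ at time $t$. So it is coloured within $d_k+1$ steps.

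Thus $y_{d_k}$ counts all but $\eps n+d_K$ tokens, each with its correct final state. If the $k$-th lift $\hat h$ is $d_k$-typical and $n$ is large, then $\tok(h)/n\le u+7\eps$ for some $u\in L(\hat h)$. Since a token has at most one colour, $u(Q)\le1$. Round $(1-\eps)u$ down to $z\in Z_g$. The corresponding triple is in $T$, and $\tok(h)/n\le z+8\eps+1/g=z+2/g$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:complete}]
By Proposition~\ref{prop:closed}, some strategy meets $v$ almost surely. Fatou's lemma gives $\liminf_n\Ex[Y^j_n]/n\ge v_j$ for $j\in I$. With Lemma~\ref{lem:avg} this yields (T1).

We turn to (T2). Maximal reachability probabilities are attained. So there is $\gamma>0$ such that, after an unsafe action and under any strategy, the ledger never becomes settled with probability at least $\gamma$.

For each $n$, cut the first $m^2n$ steps into $m^2$ blocks of length $n$, and keep a ledger along the run, initially empty. Whenever a block is a covered path of $\N$, append at its end a vector $z$ that covers it, chosen by a fixed rule. Stop at the first block that is not. Call $n$ \emph{bad} if we stop at a block that is a path of $\N$. By Lemma~\ref{lem:block}(b) this has probability $e^{-\Omega(n)}$. So almost surely only finitely many $n$ are bad.

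Suppose the first $k$ blocks are covered. By the choice of $g$, each entry underestimates the fraction of the tokens of its block in any subset of $Q$ by at most $1/m^2$. This persists as the tokens move. So if we carry this ledger along any continuation of the run, then at all sufficiently late times
\begin{equation}\label{eq:ledger}
n\big(z_1(F_j)+\dots+z_l(F_j)\big)\ \ge\ Y^j_{ln}-n\qquad\text{for all }l\le k,\ j\in D.
\end{equation}
Let $G_b$ be the event that $Y^j_t\ge t(v_j-1/m^2)-b$ for all $j\in I$ and all $t$. If $n\ge b$, then by \eqref{eq:ledger} the ledger becomes settled on every continuation in $G_b$.

Almost every run lies in some $G_b$. By L\'evy's law we can therefore fix a run and $b$ such that the run meets $v$, has only finitely many bad $n$, and satisfies $\pr[G_b\mid h_ta_t]\to1$. Let $j\in J$. Since $\limsup Y^j_t/t\ge v_j$, we can choose $n\ge b$, not bad, such that
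\[
Y^j_{m^2n}\ge m^2nv_j-n\qquad\text{and}\qquad\pr[G_b\mid h_ta_t]>1-\gamma\ \text{ for all }t\ge n .
\]

Suppose the first $k$ blocks of this run are covered paths of $\N$. Then all its actions from time $kn$ on are safe for the ledger with $k$ entries. For $k=0$ this is trivial, and for $k\ge1$ it follows from the choice of $\gamma$. So if $k<m^2$, the next block is a path of $\N$, and it is covered since $n$ is not bad. By induction we obtain the $m^2$ triples of a plan. By \eqref{eq:ledger}, a long enough piece of the rest of the run is a final path.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sound}]
Let $S$ be the state set of $\C$. Let $n_1$ exceed $2|S|$ plus the lengths of all final paths, and put $n_{r+1}=(m^2+m+3)n_r$. We play in rounds that serve the indices $j\in J$ cyclically. Round $r$ uses the plan of its index as follows.
\begin{enumerate}
\item[(i)] Play the vector $u$ from (T1) for $mn_r$ steps.
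\item[(ii)] Try to follow a shortest path to the state underlying $\alpha_1$.
\item[(iii)] For $k=1,\dots,m^2$, play the strategy $\sigma_{n_r}$ of the $k$-th triple until it produces a prefix as in Lemma~\ref{lem:block}(a), and append $z_k$ to the ledger. The block fails if this does not happen within $n_r$ steps.
\item[(iv)] Try to follow the final path.
\item[(v)] For $n_r$ steps, play an MD strategy that almost surely settles the ledger. Then discard the ledger.
\item[(vi)] Take $|S|$ uniformly random actions.
\end{enumerate}
At the first failure in (ii)--(iv), jump to (v). If $J=\emptyset$, omit (ii)--(v). A round lasts at most $(m^2+m+2)n_r$ steps, so round $r$ starts by time $n_r$. The ledger is always safe. The tokens of the $k$-th successful block always dominate $n_r$ times the $k$-th entry. By (vi), all states are almost surely visited infinitely often.

Call round $r\ge2$ \emph{good} if (v) settles the ledger and if, for all $j\in I$ and $n_{r-1}\le t\le mn_r$, at least $t(v_j-3/m)$ of the first $t$ tokens of (i) are $j$-accepted. By \eqref{eq:play} and safety, a round fails to be good with probability $e^{-\Omega(n_{r-1})}$, with computable constants. So almost surely all but finitely many rounds are good.

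Fix $j\in I$. The \emph{deficit} of a set of positions is $v_j-3/m$ times its size, minus the number of its $j$-accepted tokens. It never exceeds the size. In a good round, part (i) has deficit at most $0$, and its initial segments have deficit at most $n_{r-1}$. An initial segment of the rest of the round has deficit at most $6n_r$. Indeed, the successful blocks completed in it contribute at most $3n_r$, because the ledger is settled, and it has at most $3n_r$ other positions.

Let rounds $r$ and $r+1$ be good, and let $t$ lie between the ends of their parts (i). The first $t$ positions then have deficit at most $n_r+6n_r+n_r$, while $t\ge mn_r$. Hence $Y^j_t\ge t(v_j-11/m)$.

Now fix $j\in J$. In each late round serving $j$, parts (ii)--(iv) succeed with conditional probability bounded away from $0$. So almost surely this happens infinitely often. At the end $t\le n_{r+1}$ of such a round,
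\[
\frac{Y^j_t}{t}\ \ge\ \frac{m^2v_j-3}{m^2+m+3}\ \ge\ v_j-\frac7m .
\]
Thus $v-11/m$ is met almost surely.\qed
\end{proof}

\begin{remark}\label{rem:witness}
For rational $v\in\V$, the strategy of Proposition~\ref{prop:closed} can be made computable. Take $\sigma_r$ from Lemma~\ref{lem:sound} with $11/m\le\eps_r/2$. The bound on rounds that are not good yields $b_r$. The probability of $G_r$ can be approximated from below, so $T_r$ can be found by search. The flushing has a single target, so it can use an optimal MD strategy. For a winning candidate as in Proposition~\ref{prop:one}, a rational $v\in\V$ satisfying the bounds is found by enumeration, since that proposition with non-strict bounds decides membership in $\V$.
\end{remark}

\section{Proofs of Section~\ref{sec:one}}

\begin{proof}[of Lemma~\ref{lem:char}]
($\Rightarrow$) Let a strategy almost surely meet a vector $v$ satisfying the bounds. For $c=\underline c$, consider the expected frequencies of actions in the first $t$ steps, for $t\to\infty$. By Fatou's lemma, $\liminf\Ex[Y^i_t]/t\ge v_i$ for $i\in I$. For $c=\overline c$ and $j\in J$, fix a run that meets $v$ and obeys the strong law for the successors of every action of $\C$ and of $\C_\infty$. Consider its actual frequencies, at times $t$ along which $Y^j_t/t$ tends to its limit superior.

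In both cases, pass to a subsequence along which the frequency of every action of $\C_\infty$ and of $\C$ converges. Call the limits $y$ and $\tilde y$. Then $\tilde y$ is a flow of mass $1$. The weighting $y$ is conserved at waiting states, as these have finitely many predecessors. The difference $y'=\tilde y-\bar y$ is non-negative, vanishes at non-waiting states, and is conserved at waiting states. Summing over the waiting states shows that none of it leaves them. So $y'$ is a waiting flow. Hence $\bar y$ is a flow, and so is $y$, since non-waiting states have only one level.

It remains to bound the frequency of paid deposits. Fix $B$, and let $k_i$ be the level at time $i$. The number of paid deposits made before time $t$ at levels at most $B$ is at most $B$ plus the sum of $\min(k_i,B)$ over all $i<t$ with $s_{i+1}\in\Pay$. As $y'$ never enters $\Pay$, their limit frequency is at most $\pot(y)$. A deposit made in $s$ at a higher level is paid with conditional probability at most $\underline c(s)$, and never if $\overline c(s)=0$. So the limit frequency of such paid deposits is at most
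\[
\sum\nolimits_aw(s_a)c(s_a)\Big(\tilde y(a)-\sum\nolimits_{k\le B}y(a,k)\Big),
\]
which tends to $(wc)\cdot y'$ as $B\to\infty$. So the value of $(y,y')$ is at least $v$ on $I$, respectively on $I\cup\{j\}$.

\smallskip\noindent
($\Leftarrow$) Choose a rational $v\in[0,1]^D$ that satisfies the bounds and lies below the value of each given solution on that solution's index set. By Propositions~\ref{prop:closed} and~\ref{prop:test}, it suffices to show that the test accepts $v$ for every $m$.

Let $(y,y')$ be one of the solutions, $u$ its value, and $\eps=1/(3m^2)$. A flow is a finite stationary measure of the memoryless strategy proportional to it. So its support splits into positive recurrent classes. Keep finitely many classes of $y$ and $y'$ that carry all but $\eps$ of each coordinate of $u$.

For large $n$, travel to these classes in turn, and stay in each for $(1-\eps)n$ times its mass. On arriving in a class of $y$, pretend to be at a level that occurs there; this changes the counts by a constant. After each class of $y'$, play for $\lfloor\sqrt n\rfloor$ steps an MD strategy attaining $\underline c$. The function $\underline c$ is constant on such a class, so all its deposits are paid together, with conditional probability $\underline c-o(1)$.

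Now apply the ergodic theorem to each class. From any initial state and for large $n$, the vector $(\tok(h_n)(F_i))_i$ has expectation at least $n(u-1/m^2)$ if $c=\underline c$. If $c=\overline c$, the vector itself is at least $n(u-1/m^2)$ with probability bounded away from $0$.

The first statement and Lemma~\ref{lem:avg} give (T1). For (T2), let $\alpha$ be a settled state of the ledger MDP. All actions reachable from $\alpha$ are safe. By the second statement and Lemma~\ref{lem:block}(b), there is $(\alpha,z,\alpha')\in T$ with $z(F_i)\ge v_i-2/m^2$ for all $i\in I\cup\{j\}$. Start with an empty ledger and append such a vector $m^2$ times. The ledger stays settled, and in the end its mass in $F_j$ is at least $m^2v_j-2$. This is a plan with an empty final path.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lp}]
Let $P^\circ$ be the set of flows of $\C$ of mass $1$ that satisfy the bounds indexed by $D'\setminus\{0\}$. If it is empty, the answer is no. Otherwise its closure $P$ is a rational polytope. Delete the actions used by no flow in $P$, and the states left without actions, but keep the function $c$ unchanged. What remains is a disjoint union of end components, which we again call $\C$. Some flow in $P$ is positive on all its actions.

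\emph{Costs.} Define $c'$ like $\underline c$, but in the reduced MDP. Then $c'\le c$. For an action of a waiting state put
\[
\loss(a)=c'(s_a)-\sum\nolimits_s\Delta(a)(s)c'(s)\ \ge\ 0,
\]
and put $\loss(a)=0$ for other actions. Call $a$ \emph{lossy} if $\loss(a)>0$. Waiting flows use no lossy action, because $c'$ is constant on each end component of waiting states. For a weighting $y$ of the actions of any $\C_B$, let $\cost(y)=\sum_{a,k}k\,y(a,k)\loss(a)$.

Let $y$ be a flow of $\C_\infty$ and $B$ finite. Conservation, applied to the bounded function $(s,k)\mapsto\min(k,B)c'(s)$, gives
\[
\sum_{a,k}y(a,k)\min(k,B)\big(\loss(a)+\Delta(a)(\Pay)\big)=\sum_{a,\,k<B}y(a,k)\sum_s\Delta(a)(s)w(s)c'(s).
\]
Letting $B\to\infty$, we get $\pot(y)=(wc')\cdot\bar y-\cost(y)$.

A \emph{preflow} is defined like a flow, but conservation is required only at waiting states. A preflow whose projection is a flow is itself a flow. A \emph{$B$-pair} consists of a preflow $y$ of $\C_B$ and a waiting flow $y'$. Its profile is $\tilde y=\bar y+y'$, and its \emph{gain} is $(wc')\cdot\bar y-\cost(y)+(wc)\cdot y'$. So the $c$-solutions with profile in $P$ are the $\infty$-pairs with profile in $P$, and their value $u_0$ is $r_0\cdot\tilde y$ plus the gain. For finite $B$, call $y$, and any pair containing it, \emph{exact} if $y$ uses no lossy action at level $B$.

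\emph{Excursions.} Let $y$ be a preflow of $\C_B$ with $B$ finite. Start mass $y(a,0)$ in each action $a$ of a non-waiting state, and follow the memoryless strategy proportional to $y$ until the next non-waiting state. The expected action counts of these \emph{excursions} form a preflow $y^e\le y$, and $y-y^e$ projects to a waiting flow. The excursions have finite expected length in a finite chain, so their lengths have exponential tails. Run in $\C_\infty$, they therefore give a preflow of finite cost. This cost equals $\cost(y^e)$ if $y$ is exact. We obtain the following facts.
\begin{enumerate}
\item[(A)] Every preflow of $\C=\C_0$ is the profile of an $\infty$-pair of finite gain.
\item[(B)] For every exact $B$-pair there is an $\infty$-pair with the same profile and no smaller gain. Here we move $y-y^e$ into the waiting flow and use $c'\le c$.
\item[(C)] For every $\infty$-pair there is a $B$-pair with the same profile and no smaller gain. Here we cap the levels at $B$.
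\end{enumerate}

\emph{The algorithm.} If $0\notin D'$, the answer is yes by (A). Otherwise consider, for $B=1,2,\dots$, the finite linear program that maximises $r_0\cdot\tilde y$ plus the gain over all $B$-pairs with profile in $P$. Stop at the first $B$ for which all optimal pairs are exact; this can be checked by linear programming. By (B) and (C), the optimum $\theta$ and the set of optimal profiles are then the same as for $\infty$-pairs.

Answer yes iff $\theta>p_0$, or $\theta=p_0$, the bound of index $0$ is non-strict, and some optimal profile lies in $P^\circ$. The answer is right also when $\theta>p_0$: by (A) we can mix an optimal pair with a small multiple of a pair with profile in $P^\circ$.

\emph{Termination.} On the cone of preflows of $\C$, let $\Phi(\tilde y)$ be the supremum of the gains of $\infty$-pairs with profile $\tilde y$. This function is concave and positively homogeneous, and it is finite by (A). Let $\theta=\sup_{\tilde y\in P}(r_0\cdot\tilde y+\Phi(\tilde y))$. The points in the relative interior of $P$ are positive on all actions, so they lie in the relative interior of the cone. Fenchel's duality theorem~\cite[Theorem~31.1]{Roc70}, whose hypothesis is that these relative interiors meet, gives a linear function $\lambda$ with
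\[
\Phi\le\lambda\ \text{ on the cone},\qquad r_0\cdot\tilde y+\lambda(\tilde y)\le\theta\ \text{ on }P .
\]
Put $\rho(\tilde y)=(wc')\cdot\tilde y-\lambda(\tilde y)$. Then $\rho\le0$ on waiting flows, and $\rho(\bar y)\le\cost(y)$ for all preflows $y$ of $\C_\infty$.

We claim that, for large $B$, every preflow $y$ of $\C_B$ that is not exact has $\rho(\bar y)<\cost(y)$. The claim implies termination. Indeed, a pair with profile in $P$ that is not exact then has objective below $r_0\cdot\tilde y+\lambda(\tilde y)\le\theta$, whereas the optimum is at least $\theta$ by (C).

To prove the claim, consider strategies that start in a waiting state and reach a non-waiting state in finite expected time. Their expected action counts up to that time lie in a polyhedron whose recession cone is the set of waiting flows. So $\rho$ is bounded above on these counts by a constant $M$, which we choose for all starting states at once.

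Let $\sigma_0$ be an MD strategy that attains $c'$ where $c'>0$, and elsewhere follows a shortest path to a non-waiting state, if there is one. It uses no lossy action. In every end component containing a non-waiting state, it reaches such a state in finite expected time. Enlarge $M$ so that $\rho\ge-M$ on its action counts.

Let $B$ be so large that $B\loss(a)>2M$ for all lossy $a$, and let $y$ be a preflow of $\C_B$ that is not exact. Modify its excursions by switching to $\sigma_0$ just before the first lossy action at level $B$. This affects a positive mass, since $y-y^e$ uses no lossy action. Per unit of that mass, $\rho$ drops by at most $2M$ and the cost drops by more than $2M$. The modified excursions use no lossy action at level $B$, so they have the same cost in $\C_B$ and in $\C_\infty$. Hence $\rho-\cost\le0$ for them, and $\rho-\cost<0$ for $y^e$. Finally, $y-y^e$ has cost $0$ and $\rho\le0$. This proves the claim.\qed
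\end{proof}

\end{document}
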